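# A short proof of Lebl's extension theorem for Levi-flat hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebl proved that a smooth Levi-flat hypersurface with a real analytic, generic, non-flat boundary extends real analytically past that boundary, and that the extension is unique even among singular Levi-flat hypersurfaces. We give a short proof of both assertions from textbook facts. Existence follows from one division of power series and a gluing argument. Uniqueness follows by taking a limit of roots of a Weierstrass polynomial.

## 1. Introduction

For a real submanifold $S\subset\mathbb C^N$, put $T^cS=TS\cap J(TS)$. A submanifold $M$ of codimension 2 is *generic* if no $T_pM$ is a complex subspace. In that case $T^cM$ has corank 2 in $TM$.

A $C^2$ hypersurface $S$ is *Levi-flat* if $T^cS$ is involutive. A hypersurface with boundary is, near a boundary point, a closed half of a hypersurface. It is Levi-flat if its interior is.

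For a real analytic subvariety $V$, let $V^*$ be the set of points near which $V$ is a nonsingular real analytic hypersurface. A germ $(V,0)$ of codimension 1 has $0\in\overline{V^*}$. It is Levi-flat if $V^*$ is.

**Theorem** (Lebl [L2, Theorem 1.1]). *Let $M\subset\mathbb C^N$ be a connected real analytic generic submanifold of codimension 2 through $0$, not all of whose local CR orbits have codimension 2 in $M$. Let $H$ be a connected Levi-flat $C^\infty$ hypersurface with boundary such that $M\subset\partial H$. Then:*

**(a)** *There are a neighbourhood $U$ of $0$ and a nonsingular real analytic Levi-flat hypersurface $\mathcal H$ with $H\cap U\subset\mathcal H$.*

**(b)** *If $(V,0)$ is a germ of an irreducible real analytic Levi-flat subvariety of codimension 1 containing $(M,0)$, then $(V,0)=(\mathcal H,0)$.*

### Previous work

The only earlier proof I know is the one in [L2]. It has four main ingredients:

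1. A Frobenius theorem up to the boundary, which extends the Levi foliation to $M$.
2. Malgrange's theorem that a smooth submanifold of an analytic set of the same dimension is analytic [M, Ch. VI, Prop. 3.11]. It is applied to the normal bundle of the induced foliation of $M$.
3. Boundary uniqueness on the leaves that meet CR orbits of codimension 1, with a further argument for the remaining leaves.
4. For (b), the first main theorem of [L1], a paper that works with normal coordinates and Segre varieties.

The later paper [L3] proves variants of Malgrange's theorem and global regularity results. For the local theory at CR points it relies on [L1] and [L2].

### What is new

The proof below uses none of these four ingredients.

- Ingredient 2 is replaced by a single scalar equation $b=ga$, with $a,b$ analytic and $g$ smooth.
- Ingredients 1 and 3 are replaced by gluing the missing half of $\mathcal H$ onto $H$. This gives a $C^2$ Levi-flat hypersurface *without* boundary, and the ordinary identity theorem applies on all of its leaves alike.
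- Ingredient 4 is replaced by a direct argument with Montel's theorem. The result of [L1] is stated for $M\subset\overline{V^*}$, and a Levi-flat variety can be strictly larger than $\overline{V^*}$ [B, Example 1.2]. Our argument uses only $M\subset V$.

The proof also shows that finite smoothness of $H$, of an order depending only on $(M,0)$, is enough (Section 5).

Several ideas are borrowed. The plan of proving that the induced foliation of $M$ is analytic and then extending a first integral is Lebl's. That a smooth quotient of analytic functions is analytic is classical. The divisibility argument in Step 4, and its use to complexify the Levi-flat equation, go back to Burns and Gong [BG].

## 2. Standard facts

Besides the Frobenius theorem and basic function theory, we use the following.

**(F1)** Let $S=\{q=0\}$ be a $C^2$ hypersurface with $dq\neq0$. Each of the following is equivalent to Levi-flatness (see [BER] for background):

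- $\theta\wedge d\theta$ vanishes on $TS$, where $\theta=i(\partial q-\bar\partial q)$;
- the Levi form, that is, the complex Hessian of $q$ restricted to $T^cS$, vanishes;
- $\partial q\wedge\bar\partial q\wedge\partial\bar\partial q=0$ at every point of $S$;
- $S$ has a $C^1$ foliation by complex hypersurfaces.

On a Levi-flat hypersurface with boundary, the first three conditions hold up to the boundary by continuity.

**(F2)** A real analytic CR function on a real analytic generic submanifold is locally the restriction of a holomorphic function [BER, §1.7].

**(F3)** The ring of convergent power series over $\mathbb R$ or $\mathbb C$ is a Noetherian local ring, with maximal ideal $\mathfrak m$. Hence $\bigcap_k(I+\mathfrak m^k)=I$ for every ideal $I$, by Krull's intersection theorem [AM, Ch. 10].

**(F4)** The ring of holomorphic germs is a unique factorization domain. Germs that are coprime at a point are coprime at all nearby points. A germ that does not vanish identically on a coordinate axis is a unit times a Weierstrass polynomial in that coordinate. If the germ is irreducible, the discriminant of this polynomial is not identically zero. See [GH, Ch. 0, §1].

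## 3. Proof of (a)

Put $D=T^cM$. We use the hypothesis on orbits only in the following form:

$$
D \text{ is not involutive on any neighbourhood of } 0 \text{ in } M. \tag{1}
$$

Indeed, the Lie bracket induces an analytic bundle map $\bigwedge^2D\to TM/D$. If this map vanished near $0$, it would vanish on the connected manifold $M$. The local CR orbits would then be the integral manifolds of $D$, which all have codimension 2.

From now on we work near $0$. There $M=\partial H$, since the two manifolds have the same dimension.

### Step 1. The distribution $E=TM\cap T^cH$ on $M$ is involutive and analytic.

Let $\theta$ be the form in (F1) for $H$. Its pullback to $M$ has kernel $E$. This pullback vanishes nowhere, because $T_pM\ne T_p^cH$ by genericity, and it satisfies $\theta\wedge d\theta=0$. So $E$ is a smooth involutive distribution of corank 1 containing $D$.

Choose real analytic 1-forms $\alpha,\beta$ on $M$ with $D=\ker\alpha\cap\ker\beta$. By (1), there are analytic sections $X,Y$ of $D$ such that the analytic germs

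$$
a=\alpha([X,Y]),\qquad b=\beta([X,Y])
$$

are not both zero. After exchanging $\alpha$ and $\beta$ if necessary, $E=\ker(\beta-g\alpha)$ for a smooth function $g$. Since $[X,Y]$ is a section of $E$,

$$
b=ga .
$$

In particular $a\not\equiv0$. Replacing $g$ by its Taylor polynomial of degree $k-1$ shows that $b\in(a)+\mathfrak m^k$ for every $k$. By (F3), $b=\tilde g a$ with $\tilde g$ analytic. Then $g=\tilde g$ on the dense set $\{a\neq0\}$, hence everywhere near $0$. Thus $E$ is analytic.

### Step 2. Construction of $\mathcal H$.

The analytic Frobenius theorem gives a real analytic function $f\colon M\to\mathbb R$ with $f(0)=0$ and $\ker df=E$. Since $df$ vanishes on $D$, the function $f$ is CR. By (F2) it extends to a holomorphic function $w=u+iv$, and $dw\neq0$ because $df\neq0$.

Complete $w$ to holomorphic coordinates $(z,w)\in\mathbb C^{N-1}\times\mathbb C$ centred at $0$, and set

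$$
\mathcal H=\{v=0\}.
$$

This is a nonsingular real analytic Levi-flat hypersurface containing $M$. Write

$$
M=\{v=0,\ r(z,u)=0\},
$$

with $r$ real analytic and $dr\ne0$. Then $\partial_z r\neq0$ on $M$, since otherwise some $T_pM$ would be the complex hyperplane $\ker dw$.

### Step 3. Near $0$, $H$ is contained in $\mathcal H$.

*First-order contact.* Let $p\in M$. The complex hyperplanes $T^c_pH$ and $T_p^c\mathcal H=\ker dw$ both contain $E_p$, which has real dimension $2N-3$. Distinct complex hyperplanes meet in real dimension $2N-4$, so these two coincide. By genericity,

$$
T_pH=T_pM+\ker dw=T_p\mathcal H .
$$

Hence $H$ is a graph $v=h(z,u)$ over one closed side of $M$ in $\mathcal H$, say $\{r\ge0\}$, and both $h$ and $dh$ vanish on $M$.

*Second-order contact.* Since $dh=0$ along $M$, the real Hessian of $h$ at $p$ annihilates $T_pM=\ker dr$. It therefore equals $\lambda\,dr\otimes dr$ for some $\lambda\in\mathbb R$. The Levi form of $H$ at $p$ is then

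$$
(h_{z_j\bar z_k})=\lambda\,(r_{z_j}r_{\bar z_k}).
$$

This form vanishes and $\partial_z r\ne0$, so $\lambda=0$. Thus all derivatives of $h$ of order at most 2 vanish on $M$.

*Gluing.* Extend $h$ by zero to $\{r<0\}$. The extension is $C^2$. Its graph

$$
\widehat H=H\cup(\mathcal H\cap\{r<0\})
$$

is a $C^2$ hypersurface without boundary, and its Levi form vanishes everywhere. By (F1), a neighbourhood of $0$ in $\widehat H$ is a foliation chart whose leaves $L_t$ are connected complex hypersurfaces, with $0\in L_0$.

Since $dr\neq0$ on $T_0L_0=\ker dw$, the leaf $L_0$ meets the open set $\{r<0\}$. By continuity, so does $L_t$ for all small $t$. The holomorphic function $w|_{L_t}$ is real on the nonempty open set $L_t\cap\{r<0\}$, so it is a real constant on $L_t$. Thus $L_t\subset\mathcal H$ for all small $t$. These leaves fill a neighbourhood of $0$ in $\widehat H$, which contains $H$. This proves (a). ∎

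## 4. Proof of (b)

Keep the coordinates $(z,u+iv)$. For a complex-valued function $q$, define

$$
\Lambda q=\partial_z q\wedge\bar\partial_z q\wedge\partial_z\bar\partial_z q ,
$$

where $u$ and $v$ are treated as parameters. The Leibniz rule gives

$$
\Lambda(eq)=e^3\Lambda q\quad\text{wherever } q=0, \tag{2}
$$

because each extra term contains $\partial_z q$ twice or $\bar\partial_z q$ twice.

### Step 4. An equation for $V$.

Complex-valued real analytic germs on $\mathbb R^{2N}$ are the same as holomorphic germs on $\mathbb C^{2N}$, so (F4) applies to them. The germs vanishing on $V$ form a nonzero ideal, which is prime because $V$ is irreducible. Factoring a nonzero element, we find an irreducible germ $\rho$ in this ideal.

*Every analytic germ $G$ that vanishes on $V^*$ is divisible by $\rho$.* Otherwise $G$ and $\rho$ would be coprime at $0$, hence at all nearby points. But at a point of $V^*$, both are divisible by a local analytic defining function $\sigma$ of $V^*$, and such points accumulate at $0$.

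In particular, $\rho$ divides the functions that define $V$, so $V=\{\rho=0\}$.

By (F1), the form $\partial\sigma\wedge\bar\partial\sigma\wedge\partial\bar\partial\sigma$ vanishes at the points of $V^*$. Restricting it to the hyperplanes $w=\mathrm{const}$ gives $\Lambda\sigma=0$ there. By (2), $\Lambda\rho=0$ on $V^*$. Therefore

$$
\rho \text{ divides every coefficient of } \Lambda\rho. \tag{3}
$$

The same conclusions hold for any unit multiple of $\rho$.

### Step 5. The function $v$ divides $\rho$.

Suppose not, so that $\rho|_{\mathcal H}\not\equiv0$. We shall contradict (1).

Choose real linear coordinates $(x,y)\in\mathbb R^{2N-2}\times\mathbb R$ on $\mathcal H$ such that the $y$-axis is transverse to $M$ and $\rho$ does not vanish identically on it. We may then take $r=y-\psi(x)$ with $\psi$ analytic. Since $M\subset V$,

$$
\rho(x,\psi(x),0)\equiv0. \tag{4}
$$

By (F4), we may assume that $\rho(x,y,v)$ is a Weierstrass polynomial in $y$, of degree $n$ say. Its discriminant is nonzero, so it equals $v^m\delta(x,v)$ with $m\ge0$ and $\delta(x,0)\not\equiv0$.

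Now let $x$ and $y$ be complex. The coefficients of $\Lambda q$ are fixed polynomials in the first and second derivatives of $q$ with respect to $(x,y)$. So $\Lambda$ acts on holomorphic functions of $(x,y)$, formula (2) still holds, and $\Lambda$ commutes with locally uniform limits. The power series relations (3) and (4) also persist. The roots of $\rho$ tend to $0$ as $(x,v)\to0$, so (3) applies at every root when $x$ lies in a small polydisc $P$ about $0$ and $v$ is small.

Choose a ball $B\Subset P$ such that $\delta(x,0)\neq0$ on $\overline B$. For each small $v>0$, the roots of $\rho$ over $B$ are simple. Since $B$ is simply connected,

$$
\rho(x,y,v)=\prod_{j=1}^n\bigl(y-\psi_{j,v}(x)\bigr),\qquad x\in B,
$$

where the functions $\psi_{1,v},\dots,\psi_{n,v}$ are holomorphic, pointwise distinct, and bounded uniformly in $v$.

On the graph $y=\psi_{j,v}(x)$, we have $\Lambda\rho=0$ by (3), and the other factors of $\rho$ do not vanish. So (2) gives

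$$
\Lambda(y-\psi_{j,v})=0 \tag{5}
$$

on this graph. The left side does not depend on $y$, so (5) is an identity in $x\in B$.

By Montel's theorem, there is a sequence $v\to0$ along which each $\psi_{j,v}$ converges locally uniformly to a holomorphic function $\psi_j$ on $B$. Then $\rho(x,y,0)=\prod_j(y-\psi_j(x))$. By (4) and the connectedness of $B$, we have $\psi=\psi_j$ on $B$ for some $j$. Passing to the limit in (5) gives $\Lambda r=0$ for $x\in B$, and hence for all $x\in P$ by the identity theorem.

Return to real $(x,y)$. Since $\partial_z r\ne0$, each slice $M\cap\{u=c\}$ is a real hypersurface in $\mathbb C^{N-1}$, and its complex tangent bundle is the restriction of $D$. By (F1), the identity $\Lambda r=0$ says that all these slices are Levi-flat. So $D$ is involutive near $0$, contradicting (1).

Hence $v$ divides $\rho$. As $\rho$ is irreducible, it is a unit times $v$. Therefore $V=\{\rho=0\}=\mathcal H$ as germs at $0$. ∎

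## 5. Finite smoothness suffices

**Corollary.** *For each $M$ as in the Theorem there is an integer $k\ge2$, depending only on the germ $(M,0)$, such that the Theorem holds for all $H$ of class $C^k$.*

*Proof.* Up to their order, the germs $a,b$ in Step 1 are chosen independently of $H$. By (F3), there is $k\ge2$ such that $b\in(a)+\mathfrak m^k$ implies $b\in(a)$, and likewise with $a$ and $b$ exchanged. If $H$ is $C^k$, then $g$ is $C^{k-1}$, and its Taylor polynomial of degree $k-1$ gives $b\in(a)+\mathfrak m^k$. So $g$ is analytic as before. The rest of the proof uses only two derivatives of $H$. ∎
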